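\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hcs}{\mathrm{hcs}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\sig}{\widehat{\bm{\sigma}}}
\newcommand{\DD}{\mathsf{\Delta}}
\newcommand{\II}{\mathsf{I}}

\begin{document}

\title{A solvable model kinetic equation for inelastic Maxwell particles\\ with the exact Burnett coefficients and high-energy exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The available relaxation models for inelastic Maxwell particles (IMP) agree only in part with the exact results derived from the Boltzmann equation (BE). We construct a positivity-preserving model that reproduces the cooling rate and all the Navier--Stokes and Burnett transport coefficients, for every dimensionality $d\geq2$ and every coefficient of restitution $0\leq\alpha<1$. The collision operator is replaced by a relaxation toward the sum of two anisotropic Gaussians, a friction force, and an optional angular diffusion. With the last term, all the collisional moments up to third degree and the super-Burnett pressure tensor are exact too. The homogeneous cooling state of the model is obtained in closed form. It has the exact high-energy exponent, the exact kurtosis and, whenever it is finite, the exact sixth moment. The positivity of the model rests on two inequalities, proved here, between the exponent and the moments of the true cooling state. The first one also shows that a single Gaussian can never give both the exponent and the kurtosis.
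\end{abstract}

\section{Introduction}

A dilute granular gas is usually described by the Boltzmann equation (BE) for smooth spheres with a coefficient of normal restitution $\alpha<1$. Making the collision rate independent of the relative velocity leads to the model of inelastic Maxwell particles (IMP) \cite{BCG00,BNK00}, for which much is known exactly. This includes the algebraic tail of the homogeneous cooling state (HCS) \cite{KBN02,EB02,BC03}, the collisional moments up to fourth degree \cite{S03,GS07}, and the Navier--Stokes (NS) \cite{S03} and Burnett \cite{KGS14} transport coefficients. No closed form is available for the distribution function itself if $d\geq 2$, and this is the reason for seeking solvable model equations.

Santos \cite{S06} combined the models of Refs.\ \cite{BMD96,BDS99} into a relaxation toward a cooled Maxwellian plus a friction force. His model has the exact cooling rate, shear viscosity, and HCS kurtosis. Its heat flux coefficients and its tail exponent are approximate. The Prandtl number can be corrected with an ellipsoidal Gaussian \cite{H66}, as was done for granular gases in Refs.\ \cite{AS03,DBZ04}, and Ref.\ \cite{S06} suggests adding friction to the Gaussian model of Dufty, Baskaran, and Zogaib \cite{DBZ04}. To our knowledge, these are the closest earlier proposals. With a velocity-independent collision frequency, all of them produce an HCS whose kurtosis fixes its tail exponent. We show below that the BE violates that relation for every $\alpha<1$, so no choice of their parameters can give both quantities.

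In this work we construct a model that is free from this obstruction and is also exact one order beyond the NS description. It is positivity preserving, and its coefficients depend on the distribution only through the density, the flow velocity, and the pressure tensor. It reproduces all the NS and Burnett coefficients, together with the tail exponent and the fourth and sixth moments of the HCS. The reference distribution is a sum of two ellipsoidal Gaussians, determined by a two-point Gauss quadrature. An angular diffusion term, of the kind present in the Landau operator for Maxwell molecules \cite{V98}, may be included to make all the third-degree collisional moments exact. The main point to be proved is that the matching conditions always have a solution with positive weights and temperatures.

\section{The Boltzmann equation for inelastic Maxwell particles}

Throughout, $d\geq2$, $0\leq\alpha<1$, and
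\[
\chi=(1+\alpha)/2,\qquad \epsilon=(1-\alpha)/2 .
\]
The BE is $(\partial_t+\mathbf{v}\cdot\nabla)f=J[f]$, where for any test function $\phi$
\begin{equation}
\int\dd\mathbf{v}\,\phi J[f]=\frac{(d+2)\nu_0}{2n}\int\dd\mathbf{v}_1\int\dd\mathbf{v}_2\,f(\mathbf{v}_1)f(\mathbf{v}_2)
\left\langle\phi\big(\mathbf{v}_1-\chi[\sig\cdot(\mathbf{v}_1-\mathbf{v}_2)]\sig\big)-\phi(\mathbf{v}_1)\right\rangle .
\label{BE}
\end{equation}
The brackets denote the uniform average over the unit vector $\sig$, $n$ is the density, $T$ is the granular temperature, and $\nu_0\propto nT^{1/2}$. An asterisk on a rate means that it is measured in units of $\nu_0$. We write $m$ for the mass, $\VV=\mathbf{v}-\uu$ for the peculiar velocity, $\mathsf{P}$ for the pressure tensor, and $p=nT$. The reduced stress $\DD=\mathsf{P}/p-\II$ is traceless and, for $f\geq0$, its eigenvalues lie in $[-1,d-1]$.

The moments and collisional moments of degree $j$ are collected in the polynomials
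\begin{equation}
F_j(\kk)=\frac1n\int\dd\mathbf{v}\,(\kk\cdot\VV)^jf,\qquad
C_j(\kk)=\frac1{n\nu_0}\int\dd\mathbf{v}\,(\kk\cdot\VV)^jJ[f].
\end{equation}
A superscript $[l]$ selects the part equal to $k^{j-l}$ times a harmonic polynomial of degree $l$. Thus $F_2^{[2]}=(T/m)\,\kk\cdot\DD\cdot\kk$, and $F_3^{[1]}$ represents the heat flux $\mathbf{q}$. In this notation, Eqs.\ (2.17)--(2.31) of Ref.\ \cite{GS07} give
\begin{gather}
C_2=-\zeta^*F_2^{[0]}-\nu_\eta^*F_2^{[2]},\qquad
C_3=-\nu_\kappa^*F_3^{[1]}-\tfrac32\nu_\eta^*F_3^{[3]},\label{C23}\\
C_4^{[2]}=-\nu_{2|2}^*F_4^{[2]}+6\Lambda(T/m)^2k^2\,\kk\cdot\DD\cdot\kk+O(\Delta^2),\label{C4}
\end{gather}
where
\begin{gather}
\zeta^*=\frac{d+2}{d}\chi\epsilon,\qquad \nu_\eta^*=\zeta^*+\chi^2,\qquad
\nu_\kappa^*=\frac32\zeta^*+\frac{d-1}{d}\chi^2,\label{rates}\\
\nu_{2|2}^*=2\zeta^*+\frac{\chi^2}{2d}\left(3d-2-6\epsilon+\frac{24\chi\epsilon}{d+4}\right),\qquad
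\Lambda=\frac{\chi^2}{2d}\left(d-2+6\epsilon-\frac{24\chi\epsilon}{d+4}\right).
\end{gather}
The scalar part $C_4^{[0]}$ equals $-\nu_2^*F_4^{[0]}$ plus a multiple of $T^2k^4$, up to terms quadratic in $\DD$, with $\nu_2^*=2\zeta^*+\chi^2(d-1-3\epsilon^2)/d$. Both $\nu_2^*$ and $\nu_{2|2}^*$ exceed $2\zeta^*$.

Consider next a uniform isotropic state, and measure time by $\tau=\int_0^t\nu_0\,\dd t'$. Let $K_\ell$ be the moment of $V^{2\ell}$ divided by its Maxwellian value, so that $F_{2\ell}=(2\ell-1)!!\,(T/m)^\ell K_\ell k^{2\ell}$ and $K_0=K_1=1$. A collision changes $\kk\cdot\VV_1$ into $\kk_1\cdot\VV_1+\kk_2\cdot\VV_2$, with $\kk_2=\chi(\kk\cdot\sig)\sig$ and $\kk_1=\kk-\kk_2$. Define
\begin{equation}
X=\frac{k_1^2}{k^2}=1-(1-\epsilon^2)\xi,\qquad Y=\frac{k_2^2}{k^2}=\chi^2\xi,\qquad \xi=(\widehat{\kk}\cdot\sig)^2 .
\end{equation}
Both $X$ and $Y$ lie in $[0,1]$, and their moments follow from $\langle\xi^j\rangle=(2j-1)!!/[d(d+2)\cdots(d+2j-2)]$. The binomial formula in Eq.\ \eqref{BE} gives
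\begin{equation}
\frac{2}{d+2}\partial_\tau K_\ell=-\omega(\ell)K_\ell+\sum_{j=1}^{\ell-1}\binom{\ell}{j}\langle X^jY^{\ell-j}\rangle K_jK_{\ell-j},
\label{Kl}
\end{equation}
where
\begin{equation}
\omega(z)=1-z\delta-\langle X^z+Y^z\rangle,\qquad \delta=1-\langle X+Y\rangle=2\chi\epsilon/d .
\label{omega}
\end{equation}
The function $\omega$ is strictly concave, tends to $-\infty$ as $z\to\infty$, and satisfies
\[
\omega(1)=0,\qquad \omega(2)=\frac{2\chi^2(d-1-3\epsilon^2)}{d(d+2)}>0 .
\]
It therefore has exactly one more zero, $z=s/2$, and $s>4$. The equation $\omega(s/2)=0$ is the one that defines the exponent of the HCS tail, $f\sim V^{-d-s}$ \cite{KBN02,EB02}. Moments with $\ell\geq s/2$ diverge in the HCS. From Eq.\ \eqref{Kl}, the HCS values of the first two nontrivial moments are
\begin{equation}
K_2=\frac{2\langle XY\rangle}{\omega(2)}=1+a_2,\qquad a_2=\frac{6\epsilon^2}{d-1-3\epsilon^2},\qquad
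K_3=\frac{3NK_2}{\omega(3)}\quad(s>6),
\label{K23}
\end{equation}
where $a_2$ is the kurtosis and $N\equiv\langle XY(X+Y)\rangle>0$. Unless a time dependence is indicated, $K_2$ and $K_3$ will stand for these values.

We shall need a lower bound on $s$. Since $\langle X^z+Y^z\rangle$ decreases with $z$, we have $0=\omega(s/2)\geq\omega(2)-(s/2-2)\delta$. Using $6\chi\epsilon<d+2$,
\begin{equation}
s-3\geq1+\frac{2\chi(d-1-3\epsilon^2)}{(d+2)\epsilon}>\frac{2(d-1)\chi}{(d+2)\epsilon}=\frac{2(d-1)\chi^2}{d\,\zeta^*}.
\label{sbound}
\end{equation}

Lastly, the shear viscosity and the coefficients in $\mathbf{q}=-\kappa\nabla T-\mu\nabla n$ are \cite{S03}
\begin{equation}
\eta=\frac{p/\nu_0}{\nu_\eta^*-\zeta^*/2},\qquad
\kappa=\frac{(d+2)p}{2m\nu_0}\,\frac{1+2a_2}{\nu_\kappa^*-2\zeta^*},\qquad
\mu=\frac{T\kappa}{n}\,\frac{\zeta^*+a_2\nu_\kappa^*}{(1+2a_2)(\nu_\kappa^*-3\zeta^*/2)} .
\label{NS}
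\end{equation}
The last two diverge at $\alpha_h=(4-d)/3d$. The fifteen Burnett coefficients are listed in Ref.\ \cite{KGS14}.

\section{Model kinetic equation}

We replace $J$ by
\begin{equation}
\widetilde J[f]=\nu_0\left[-\beta(f-f_0)+\gamma\,\partial_{\mathbf{v}}\cdot(\VV f)+D\,\mathcal{L}f\right],
\label{model}
\end{equation}
where $\mathcal{L}=\sum_{i<j}(V_i\partial_{V_j}-V_j\partial_{V_i})^2$ is the Laplacian with respect to the direction of $\VV$. If $G(\VV;\mathsf{\Sigma})$ denotes the normalized centered Gaussian with covariance $\mathsf{\Sigma}$, the reference distribution is
\begin{equation}
f_0=n\sum_\pm w_\pm G(\VV;\mathsf{\Sigma}_\pm),\qquad
\mathsf{\Sigma}_\pm=\frac Tm(\II+b\DD)\cdot(\theta_\pm\II\pm w_\mp\mathsf{H}),\qquad
\mathsf{H}=h\tanh\frac{y\DD}{h},
\label{f0}
\end{equation}
with $h=\min(\theta_-,\theta_+-\theta_-)$. The parameters depend only on $\alpha$ and $d$. We call them \emph{admissible} if $y$ is real and
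\begin{equation}
\beta>0,\quad\gamma\geq0,\quad D\geq0,\quad-\frac1{d-1}<b<1,\quad0<\theta_-<\theta_+,\quad w_\pm>0,\quad w_++w_-=1 .
\label{adm}
\end{equation}
The model of Ref.\ \cite{S06} corresponds to $D=b=0$, $\mathsf{H}=0$, and $\theta_+=\theta_-$.

For admissible parameters, $\mathsf{\Sigma}_\pm$ are positive definite however far the gas is from equilibrium. Indeed, the two factors in Eq.\ \eqref{f0} commute. The first is positive because the eigenvalues of $\DD$ lie in $[-1,d-1]$, and the second because $\|\mathsf{H}\|<\theta_-$. Hence $f_0>0$. For given $n$, $\uu$, and $\mathsf{P}$, the kinetic equation is then a linear drift--diffusion equation with a loss term and a positive source, so it preserves the positivity of $f$.

The collisional moments are easily obtained. Since $\mathcal{L}$ has the eigenvalues $-l(l+d-2)$,
\begin{equation}
\widetilde C_j^{[l]}=-\left[\beta+j\gamma+l(l+d-2)D\right]F_j^{[l]}+\beta F_j^{[l]}[f_0],
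\label{Cmodel}
\end{equation}
where a tilde marks quantities belonging to the model. In particular, mass and momentum are conserved. Let $\Theta_\ell=w_+\theta_+^\ell+w_-\theta_-^\ell$. The odd moments of $f_0$ vanish, and
\begin{align}
F_2[f_0]&=(T/m)\,\Theta_1\left(k^2+b\,\kk\cdot\DD\cdot\kk\right),\\
F_4[f_0]&=3(T/m)^2\left\{\Theta_2k^4+2\left[b\Theta_2+w_+w_-(\theta_+-\theta_-)y\right]k^2\,\kk\cdot\DD\cdot\kk\right\}+O(\Delta^2).
\end{align}
The tensor $\mathsf{H}$ cancels exactly in $F_2[f_0]$. Its purpose is to adjust the fourth-degree moments without affecting the lower ones or the positivity. The model therefore has the structure \eqref{C23}--\eqref{C4}, with
\begin{gather}
\widetilde\zeta^*=\beta(1-\Theta_1)+2\gamma,\qquad
\widetilde\nu_\eta^*=\widetilde\zeta^*+\beta\Theta_1(1-b)+2dD,\qquad
\widetilde\nu_\kappa^*=\beta+3\gamma+(d-1)D,\label{mrates}\\
\widetilde\nu_2^*=\beta+4\gamma,\qquad
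\widetilde\nu_{2|2}^*=\beta+4\gamma+2dD,\qquad
\widetilde\Lambda=\beta\left[b\Theta_2+w_+w_-(\theta_+-\theta_-)y\right],\label{mrates4}
\end{gather}
except that the rate of $F_3^{[3]}$ is $\widetilde\nu_\kappa^*+2(d+2)D$.

We now solve the free cooling problem, assuming $\Theta_1<1$. Put $f=n(m/2T)^{d/2}f^*(\cc,\tau)$, $\cc=\VV/\sqrt{2T/m}$, and
\begin{equation}
g=\frac{\widetilde\zeta^*}{2}-\gamma=\frac\beta2(1-\Theta_1),\qquad \widetilde s=\frac\beta g=\frac{2}{1-\Theta_1}.
\end{equation}
The kinetic equation becomes
\begin{equation}
\partial_\tau f^*+g\,\partial_\cc\cdot(\cc f^*)-D\mathcal{L}f^*=-\beta(f^*-f_0^*).
\label{cool}
\end{equation}
The second-degree moments obey closed equations, which give $\DD(\tau)=\DD(0)\exp[-(\widetilde\nu_\eta^*-\widetilde\zeta^*)\tau]\to0$. Thus $f_0^*(\tau)$ is known in advance. For any initial distribution with finite energy, isotropic or not,
\begin{equation}
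f^*(\tau)=\ee^{-\beta\tau}U_\tau f^*(0)+\beta\int_0^\tau\dd\tau'\,\ee^{-\beta\tau'}U_{\tau'}f_0^*(\tau-\tau'),\qquad
(U_\tau\phi)(\cc)=\ee^{-dg\tau}\big(\ee^{D\tau\mathcal{L}}\phi\big)(\ee^{-g\tau}\cc).
\label{sol}
\end{equation}
The operators $U_\tau$ are contractions in $L^1$, and $f_0^*(\tau)\to\sum_\pm w_\pm(\pi\theta_\pm)^{-d/2}\ee^{-c^2/\theta_\pm}$ in $L^1$. By dominated convergence, $f^*(\tau)$ has an $L^1$ limit that does not depend on the initial state. The substitution $x=c^2\ee^{-2g\tau'}/\theta_\pm$, as in the one-Gaussian case \cite{BMD96,S06}, yields
\begin{equation}
f^*_\hcs(\cc)=\frac{\widetilde s}{2\pi^{d/2}}\,c^{-d-\widetilde s}\sum_\pm w_\pm\theta_\pm^{\widetilde s/2}\int_0^{c^2/\theta_\pm}\dd x\,x^{(d+\widetilde s)/2-1}\ee^{-x}.
\label{hcs}
\end{equation}
This is a sum of two incomplete gamma functions, with the tail
\begin{equation}
f^*_\hcs(\cc)\simeq\frac{\widetilde s}{2\pi^{d/2}}\,\Gamma\!\left(\frac{d+\widetilde s}{2}\right)\Theta_{\widetilde s/2}\;c^{-d-\widetilde s}.
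\end{equation}
In isotropic states, Eq.\ \eqref{cool} gives $\partial_\tau K_\ell(\tau)=-\beta(1-2\ell/\widetilde s)K_\ell(\tau)+\beta\Theta_\ell$. As in the BE, the tail is built up by the dynamics. An initially finite moment stays finite at all times and grows without bound if $\ell\geq\widetilde s/2$. Otherwise it tends to
\begin{equation}
\widetilde K_\ell=\frac{\Theta_\ell}{1-2\ell/\widetilde s}.
\label{Ktilde}
\end{equation}

For $D=0$ the model can also be integrated along characteristics in inhomogeneous problems. For example, in the steady shear flow $\uu=a\,r_2\mathbf{e}_1$,
\begin{equation}
f=n\beta\nu_0\int_0^\infty\dd t\,\ee^{-\beta\nu_0t}\sum_\pm w_\pm G\big(\VV;\mathsf{E}_t\cdot\mathsf{\Sigma}_\pm\cdot\mathsf{E}_t^{\mathrm T}\big),\qquad
\mathsf{E}_t=\ee^{-\gamma\nu_0t}(\II-at\,\mathbf{e}_1\mathbf{e}_2),
\end{equation}
where $\mathsf{\Sigma}_\pm$ are evaluated at the steady solution of the closed equations for $\mathsf{P}$.

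\section{Results and comparison with the Boltzmann equation}

We now fix the parameters. Take any $D$ with $0\leq D\leq\chi^2/4d$, let $s$ be the exact exponent, and set
\begin{equation}
g=\frac{(d-1)(\chi^2-dD)}{d(s-3)},\qquad\beta=sg,\qquad\gamma=\frac{\zeta^*}{2}-g,\qquad b=1-\frac{\chi^2-2dD}{(s-2)g}.
\label{par1}
\end{equation}
The weights and temperatures are required to satisfy
\begin{equation}
\Theta_1=1-\frac2s,\qquad\Theta_2=\left(1-\frac4s\right)K_2,\qquad\Theta_3=\frac{3NK_2}{s}\,\frac{s-6}{\omega(3)} .
\label{par2}
\end{equation}
The ratio $(s-6)/\omega(3)$ is always positive by the concavity of $\omega$, and at $s=6$ it means $-2/\omega'(3)$. Finally,
\begin{equation}
y=\frac{\Psi\,(\widetilde\nu_{2|2}^*-3\zeta^*/2)-K_2(\nu_\eta^*-\zeta^*/2)-\beta b\,\Theta_2}{\beta\,w_+w_-(\theta_+-\theta_-)},\qquad
\Psi\equiv\frac{K_2(\nu_\eta^*-\zeta^*/2)+\Lambda}{\nu_{2|2}^*-3\zeta^*/2}.
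\label{par3}
\end{equation}
Our main result is that the following statements hold for every $d\geq2$ and $0\leq\alpha<1$.
\begin{enumerate}
\item[(i)] Equations \eqref{par1}--\eqref{par3} define admissible parameters.
\item[(ii)] The cooling rate and the collisional moments of $\mathsf{P}$ and $\mathbf{q}$ are those of the BE, for arbitrary $f$. If $D=\chi^2/4d$, so are all the collisional moments of degree at most three.
\item[(iii)] The HCS \eqref{hcs} has the exact exponent $s$ and the exact kurtosis. Its sixth moment is exact if $s>6$ and infinite, like the true one, if $s\leq6$.
\item[(iv)] The Chapman--Enskog expansions of the model and of the BE give the same $\mathsf{P}$ and $\mathbf{q}$ through second order in the gradients. Thus all the NS and Burnett coefficients, and the threshold $\alpha_h$, are exact. If $D=\chi^2/4d$, the pressure tensor is also exact at third (super-Burnett) order.
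\end{enumerate}

We begin with (i). Clearly $\beta>0$, and the bound \eqref{sbound} gives $g<\zeta^*/2$, i.e., $\gamma>0$. Moreover,
\[
(s-2)g>(s-3)g\geq\frac{d-1}{d}(\chi^2-2dD)>0,
\]
so that $0<1-b<d/(d-1)$. To find the weights and temperatures we need the two inequalities
\begin{equation}
\Theta_2>\Theta_1^2,\qquad\Theta_1\Theta_3>\Theta_2^2
\label{ineq}
\end{equation}
for the numbers defined by Eq.\ \eqref{par2}. These are statements about the BE alone. The proof below is suggested by comparing the HCS with a Pareto law in the convex order, but it uses only elementary calculus.

For $r>1$ and $0\leq x\leq1$, define
\begin{equation}
x_r=1-\frac1r,\qquad R_r(x)=\frac{rx^2-2(r-1)x^r}{r^2(r-2)},\qquad Q_r(x)=(x-x_r)^2+R_r(x),
\end{equation}
with the limiting form $R_2(x)=-x^2(1+2\ln x)/4$ at $r=2$. Direct differentiation gives
\begin{equation}
Q_r(1)=Q_r'(1)=0,\qquad Q_r''(x)=\frac{2(r-1)^2}{r}\,\frac{1-x^{r-2}}{r-2}\geq0 ,
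\label{Q}
\end{equation}
and hence $Q_r\geq0$. In particular, $R_r(x_r)\geq0$. The ratio $R_r(x)/x^2$ has the negative derivative $-2(r-1)x^{r-3}/r^2$, so $R_r>0$ on $(0,x_r)$. With the notation $x_+=\max(x,0)$, we conclude that
\begin{equation}
R_r(x)\geq-(x-x_r)_+^2,\qquad\text{with strict inequality for }0<x<x_r .
\label{R}
\end{equation}
The averages of these functions are evaluated with
\begin{equation}
\langle X^z+Y^z\rangle=1-z\delta-\omega(z),\qquad\omega(1)=\omega(s/2)=0 .
\label{avg}
\end{equation}
We also use the fact that, for a sum of powers $\phi(x)=\sum_zc_zx^z$, one has $\sum_zc_z(1-z\delta)=\phi(1)-\delta\phi'(1)$. By Eq.\ \eqref{Q}, this vanishes for $\phi=Q_r$ and for $\phi=xQ_r$.

First take $r=s/2$ and consider
\begin{equation}
I_1=\left\langle(X+Y-x_r)^2+R_r(X)+R_r(Y)\right\rangle .
\end{equation}
The function $(x-x_r)_+^2$ is convex and vanishes at the origin, so it is superadditive on $x\geq0$. By Eq.\ \eqref{R}, the integrand is therefore nonnegative. It is positive when $0<Y<x_r$, which happens with positive probability. Thus $I_1>0$. Now expand the square and use Eq.\ \eqref{avg}. Apart from $2\langle XY\rangle$, the terms without $\omega$ add up to $Q_r(1)-\delta Q_r'(1)=0$. The coefficient of $x^2$ in $Q_r$ is $(r-1)^2/[r(r-2)]$, so
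\begin{equation}
0<I_1=2\langle XY\rangle-\frac{(r-1)^2}{r(r-2)}\,\omega(2)=\omega(2)\left[K_2-\frac{(s-2)^2}{s(s-4)}\right].
\end{equation}
This is the first inequality in \eqref{ineq}. It can also be written as
\begin{equation}
a_2>\frac{4}{s(s-4)} .
\label{a2s}
\end{equation}

Next take $r=s/2-1>1$ and consider
\begin{equation}
I_2=\left\langle X\left[(X+Y/K_2-x_r)^2+R_r(X)\right]+Y\left[(Y+X/K_2-x_r)^2+R_r(Y)\right]\right\rangle .
\end{equation}
Each square bracket is nonnegative by Eq.\ \eqref{R}, so $I_2\geq0$. Expanding the squares,
\[
I_2=\langle XQ_r(X)+YQ_r(Y)\rangle-\frac{4x_r}{K_2}\langle XY\rangle+\frac{2K_2+1}{K_2^2}N .
\]
The function $xQ_r(x)$ contains the powers $1$, $2$, $3$, and $s/2$. Equation \eqref{avg} then gives
\[
\langle XQ_r(X)+YQ_r(Y)\rangle=2x_r\,\omega(2)-\frac{(s-4)^2}{s-2}\,\frac{\omega(3)}{s-6}.
\]
At $s=6$ the same formula follows from the form of $R_2$ and the $z$-derivative of Eq.\ \eqref{avg}. The term $2x_r\omega(2)$ cancels against the one with $\langle XY\rangle$, by Eq.\ \eqref{K23}. Multiplying $I_2\geq0$ by the positive number $K_2^2(s-2)(s-6)/[s^2\omega(3)]$, we obtain
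\begin{equation}
\frac{2K_2+1}{3K_2}\,\Theta_1\Theta_3\geq\Theta_2^2 .
\end{equation}
Since $K_2>1$, the second inequality in \eqref{ineq} follows.

The rest of (i) is the classical construction of Gauss quadrature. The polynomial
\begin{equation}
\Pi(\theta)=(\Theta_2-\Theta_1^2)\theta^2-(\Theta_3-\Theta_1\Theta_2)\theta+\Theta_1\Theta_3-\Theta_2^2
\end{equation}
has a positive leading coefficient, $\Pi(0)>0$, and $\Pi(\Theta_1)=-(\Theta_2-\Theta_1^2)^2<0$. Its roots therefore satisfy $0<\theta_-<\Theta_1<\theta_+$. We take them as the two temperatures, with the weights
\begin{equation}
w_+=\frac{\Theta_1-\theta_-}{\theta_+-\theta_-}>0,\qquad w_-=\frac{\theta_+-\Theta_1}{\theta_+-\theta_-}>0 .
\end{equation}
These weights sum to one and give the prescribed $\Theta_1$. Both $\Pi(\theta)$ and $\theta\Pi(\theta)$ vanish at $\theta_\pm$, and both also vanish under the replacement $\theta^\ell\to\Theta_\ell$, with $\Theta_0=1$. Hence $\Theta_2$ and $\Theta_3$ are reproduced too. The denominator of $y$ is positive, which completes the proof of (i).

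Statements (ii) and (iii) follow by substitution. Inserting Eqs.\ \eqref{par1} and \eqref{par2} into Eq.\ \eqref{mrates},
\begin{gather*}
\widetilde\zeta^*=2g+2\gamma=\zeta^*,\qquad
\widetilde\nu_\eta^*=\zeta^*+(s-2)g(1-b)+2dD=\nu_\eta^*,\\
\widetilde\nu_\kappa^*=\tfrac32\zeta^*+(s-3)g+(d-1)D=\nu_\kappa^* .
\end{gather*}
For $D=\chi^2/4d$, the rate of $F_3^{[3]}$ is $\nu_\kappa^*+(d+2)\chi^2/2d=\frac32\nu_\eta^*$, as in Eq.\ \eqref{C23}. This proves (ii). Next, $\widetilde s=2/(1-\Theta_1)=s$. Equations \eqref{Ktilde} and \eqref{K23} then give $\widetilde K_2=K_2$ and, for $s>6$, $\widetilde K_3=K_3$. This proves (iii).

To prove (iv), note that both kinetic equations lead to the moment hierarchy
\begin{equation}
\mathcal{D}_tF_j+jF_{j-1}\,\kk\cdot\mathcal{D}_t\uu+k_i(\nabla_lu_i)\frac{\partial F_j}{\partial k_l}
+\frac{1}{(j+1)n}\nabla_l\left(n\frac{\partial F_{j+1}}{\partial k_l}\right)=\nu_0C_j,
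\label{hier}
\end{equation}
where $\mathcal{D}_t=\partial_t+\uu\cdot\nabla$ and $C_j$ is replaced by $\widetilde C_j$ for the model. We expand $F_j=F_j^{(0)}+F_j^{(1)}+\cdots$ and $\partial_t=\partial_t^{(0)}+\partial_t^{(1)}+\cdots$ in the gradients, with $\partial_t^{(0)}T=-\zeta^*\nu_0T$. The neighboring moments $F_{j\pm1}$ enter Eq.\ \eqref{hier} with one extra gradient. Consequently, the equation for $F_j^{(i)}$ involves them only up to order $i-1$.

At zeroth order, both distributions are the local versions of their HCS. Their odd moments are zero by isotropy (a convention if $s\leq5$ and $j=5$, the same as for the BE \cite{KGS14}), and both have $F_4^{(0)}=3(T/m)^2K_2k^4$.

At first order, $F_3^{[3]}$ and $F_4^{[4]}$ vanish, since no traceless tensor of rank three or four is linear in the first gradients. The remaining equations with $j=2,3$ involve only $\zeta^*$, $\nu_\eta^*$, $\nu_\kappa^*$, and $K_2$. They are the same in both descriptions and give Eq.\ \eqref{NS}. In particular,
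\[
(\nu_\eta^*-\zeta^*/2)\,\DD^{(1)}=-2\mathsf{S}/\nu_0,
\]
where $\mathsf{S}$ is the symmetric traceless part of $\nabla\uu$. For $j=4$, the terms with $\nabla\cdot\uu$ cancel because $\mathcal{D}_t^{(1)}T=-(2/d)T\nabla\cdot\uu$. Since $F_4^{(1)}\propto T^{3/2}$, its scalar part is multiplied by $\nu_2^*-3\zeta^*/2$, or by $\widetilde\nu_2^*-3\zeta^*/2=\zeta^*/2+(s-4)g$. Both factors are positive, so the scalar part vanishes. What remains of the equation with $j=4$ is
\begin{equation}
(\nu_{2|2}^*-3\zeta^*/2)\,F_4^{(1)}=6(T/m)^2k^2\,\kk\cdot\left(\Lambda\DD^{(1)}-2K_2\mathsf{S}/\nu_0\right)\cdot\kk .
\end{equation}
For the BE this gives
\begin{equation}
F_4^{(1)}=6\Psi(T/m)^2k^2\,\kk\cdot\DD^{(1)}\cdot\kk ,
\label{F41}
\end{equation}
in agreement with Ref.\ \cite{KGS14}, whose coefficient $\psi$ is $(d+4)(\eta\nu_0/p)\Psi$. The model obeys the same equation with $\widetilde\nu_{2|2}^*\geq\widetilde\nu_2^*$ and $\widetilde\Lambda$. By Eqs.\ \eqref{mrates4} and \eqref{par3},
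\[
K_2(\nu_\eta^*-\zeta^*/2)+\widetilde\Lambda=\Psi\,(\widetilde\nu_{2|2}^*-3\zeta^*/2),
\]
so Eq.\ \eqref{F41} holds for the model as well. Thus $F_2$, $F_3$, and $F_4$ agree through first order, and the operators $\partial_t^{(0)}$, $\partial_t^{(1)}$, and $\partial_t^{(2)}$ are the same.

At second order, the equations for $F_2$ and $F_3^{[1]}$ have sources built from these common quantities, and their collision terms coincide by (ii). The Burnett coefficients therefore solve identical linear systems, with the same singular values of $\alpha$. If $D=\chi^2/4d$, the equation for $F_3^{[3]}$ is also the same, so the whole of $F_3^{(2)}$ agrees. The third-order equation for $F_2$ needs nothing else. This completes the proof of (iv).

Inequality \eqref{a2s} shows that a second Gaussian is necessary. With a single one, $\Theta_2=\Theta_1^2$, and Eq.\ \eqref{Ktilde} forces $\widetilde a_2=4/[\widetilde s(\widetilde s-4)]$ for any friction and any ellipsoidal anisotropy. If the kurtosis is exact, then
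\begin{equation}
\widetilde s=2+2\sqrt{1+1/a_2}<s .
\end{equation}
This proves, for all $\alpha<1$ and $d\geq2$, the underestimate displayed for $d=3$ in Ref.\ \cite{S06}. The discrepancy is not small. As $\alpha\to1$, one has $s\simeq4d/(1-\alpha^2)$ \cite{EB02}, so the ratio $\widetilde s/s$ of a one-Gaussian model tends to $\sqrt{2(d-1)/3}/d$, about $0.38$ for $d=3$. In the same limit, the thermal conductivity of Ref.\ \cite{S06} is $(d-1)/d$ times the true one. Both ratios equal one in the present model.

Finally, consider the elastic limit. By Eq.\ \eqref{sbound}, $s\to\infty$, so that $\gamma\to0$ and $\Theta_1,\Theta_2\to1$. Since $\|\mathsf{H}\|\leq\theta_+-\theta_-$ and $w_+w_-(\theta_+-\theta_-)^2=\Theta_2-\Theta_1^2$,
\[
\sum_\pm w_\pm\left\|(\theta_\pm-1)\II\pm w_\mp\mathsf{H}\right\|\leq\sqrt{\Theta_2-2\Theta_1+1}+\sqrt{\Theta_2-\Theta_1^2}\to0 .
\]
Hence $f_0$ reduces to a single Gaussian with covariance $(T/m)(\II+b\DD)$. For $D=0$ we get $\beta=(d-1)/d$ and $b=-1/(d-1)$, which is the ellipsoidal statistical model \cite{H66} with the correct Prandtl number. For $D=1/4d$ we get $\beta=3(d-1)/4d$ and $b=(d-3)/[3(d-1)]$. In three dimensions the latter is the ordinary Bhatnagar--Gross--Krook operator with rate $\nu_0/2$ plus an angular diffusion with coefficient $\nu_0/12$.

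\section{Concluding remarks}

The model \eqref{model} is exact for the heat flux coefficients and the tail exponent, which were approximate in Ref.\ \cite{S06}, and it extends the agreement with the BE to the Burnett order and to the sixth moment of the HCS. Positivity and the closed-form cooling solution are retained. The only parameter that is not an elementary function of $\alpha$, $d$, and $s$ is $s$ itself, apart from the use of $\omega'(3)$ at $s=6$. The choice $D=0$ is the convenient one for integration along characteristics, while $D=\chi^2/4d$ gives the closer moment hierarchy. Both have the same HCS.

Each ingredient has a separate role. The balance between relaxation and friction sets the tail exponent. The anisotropy $b$ decouples the viscosity from the heat conduction. The second Gaussian supplies the kurtosis that, by Eq.\ \eqref{a2s}, the tail mechanism alone cannot provide. The tensor $\mathsf{H}$ corrects the one fourth-degree coefficient that enters the Burnett heat flux.

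Some properties remain approximate. The fourth-degree relaxation rates are not matched; for instance, $\widetilde\nu_2^*=2\zeta^*+(s-4)g$ in general differs from $\nu_2^*$. Neither the amplitude of the tail nor the HCS moments beyond the sixth are matched. Statement (iv) concerns the gradient expansion order by order at fixed $\alpha$, and the range of $\DD$ over which $\mathsf{H}$ is linear narrows as $\alpha\to1$. A natural next step is to use more Gaussians in order to reproduce every finite moment of the HCS. That requires the positivity of the higher Hankel determinants of the sequence $(1-2\ell/s)K_\ell$, $\ell<s/2$, which we have not proved.

\end{document}
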